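\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{Iterated planar foliations from closed holomorphic spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of Moreno's theorem that an iterated planar contact
$5$-manifold, such as an energy level of the spatial restricted three-body problem
with convex planar dynamics, is foliated away from a link by symplectic surfaces with
leaf space $S^3$. Near the binding the foliation is given by one formula. A symplectic
cut turns its leaves into spheres, and basic facts about closed holomorphic spheres in
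dimension $4$ then extend it over the pages.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns a foliation that Moreno \cite{Mo} introduced to study the spatial
circular restricted three-body problem (SCR3BP). It divides a $5$-dimensional energy
level into symplectic surfaces, all bounded by the same periodic orbits and
parametrized by the $3$-sphere. Its existence on any iterated planar contact
$5$-manifold is Theorem~1 of \cite{Mo}, on which the rest of that paper is built. We
reprove this theorem in three steps:
\begin{enumerate}
\item Write down the foliation near the binding explicitly;
\item Cut off the ends of the leaves, so that they become closed spheres;
\item Spread these spheres over all pages at once, and put the ends back.
\end{enumerate}

\head{Extended introduction.}
Hofer--Wysocki--Zehnder \cite{HWZ} obtained open books adapted to $3$-dimensional Reeb
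flows by projecting punctured holomorphic curves. For the SCR3BP at low energy,
Moreno--van Koert \cite{MvK} found an adapted open book whose binding is the planar
problem. If the planar problem is dynamically convex, this binding has an adapted open
book of its own, with annuli as pages \cite[Thm.~1.18]{HSW}. This is the motivating
example for the setup below.

The proof in \cite{Mo}, the only one we know of, takes place in the $6$-dimensional
symplectization. It passes to stable Hamiltonian structures, makes both open books
holomorphic, confines punctured curves to hypersurfaces by higher-dimensional Siefring
intersection theory, and forms the SFT compactification. It then applies the
parametric form of Wendl's theorem on fillings of planar open books \cite{W10}. None
of this is used here. We need no punctured curves and no gluing analysis, and we do
not quote the structure theorem for ruled surfaces. The analytic input is the list
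(H1)--(H4) in Section~\ref{sec:spheres}.

The ideas we borrow are as follows. Sweeping out a $4$-manifold by spheres is due to
Gromov \cite{Gr} and McDuff \cite{McD}. Closing up the pages of an open book is due to
Eliashberg \cite{El}, and Etnyre \cite{Et} combined it with McDuff's work in the planar
case. The closest precedent for Section~\ref{sec:spheres} is the treatment of a single
filling by Lisi--Wendl \cite[\S2]{LW}. They make the co-cores of the caps holomorphic,
make $J$ integrable near exceptional spheres, and blow down those that miss one
co-core. We also use Lerman's cut \cite{Le}, a normal form going back to Giroux (see
\cite[\S3]{DGZ}), and a straightening argument in the style of Gompf \cite{Go}. The
main new ingredient is formula \eqref{eq:f}. It lets us cut \emph{inside} the given
manifold, so that the contact form and the boundary orbits never change.

\head{Setup.}
An \emph{open book} $(K,\theta)$ on a closed manifold $Y^{2n+1}$ consists of a closed
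codimension-$2$ submanifold $K$ and a fibration $\theta:Y\setminus K\to S^1$ that is
the angular coordinate on some neighborhood $K\times\D^2$. A contact form $\alpha$ is
a \emph{Giroux form} for it if $d\theta\wedge d\alpha^n>0$, where $Y$ is oriented by
$\alpha\wedge d\alpha^n$, and if $\alpha_K=\alpha|_K$ is a positive contact form, where
$K$ is oriented as the boundary of the pages and these are oriented by $d\alpha^n$.

Throughout, $M$ is a closed connected $5$-manifold with an open book $(B,\theta)$,
closed pages $P_\theta$, and a Giroux form $\alpha$. We assume that $\alpha_B$ is a
Giroux form for an open book $(L,\varphi)$ on $B$ whose page $F$ is connected and has
genus zero. This is the \emph{iterated planar} (IP) situation of \cite{Acu,Mo}. The
trivial open book on $S^3\subset\C^2$ has binding $S^1\times\{0\}$ and closed pages
$\D^2_\theta=\{(\zeta,se^{i\theta})\in S^3:s\geq0\}$.

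\head{Statement of results.}

\begin{theorem}[IP foliation]\label{thm:main}
There is a smooth surjection $\Pi:M\setminus L\to S^3$ with connected fibers such that:
\begin{enumerate}
\item $\Pi^{-1}(\D^2_\theta)=P_\theta\setminus L$ for all $\theta$, and
$\Pi=(e^{i\varphi},0)$ on $B\setminus L$.
\item Each restriction $\pi_\theta:P_\theta\setminus L\to\D^2_\theta$ is a Lefschetz
fibration with regular fiber $\operatorname{int}F$ and at most one critical point in
each fiber. The critical points form a link in $M\setminus B$, near which
$\Pi(\theta,x,y)=(\theta,xy)$ in oriented coordinates with $x,y\in\C$. Elsewhere $\Pi$
is a submersion.
\item Every fiber is a $d\alpha$-symplectic surface, embedded except for a possible
node. Its closure is a compact immersed surface with boundary $L$, smooth up to the
boundary.
\end{enumerate}
\end{theorem}

Thus the fibers of $\Pi$ foliate $M\setminus L$, with nodes allowed as in \cite{Mo}.
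Since $\Pi$ is open by (2), it identifies the leaf space with $S^3$. The leaves in
$P_\theta$ form the page $\D^2_\theta$, and the pages of $B$ form the binding. This is
the full statement of \cite[Thm.~1]{Mo}. The assumption made there that the page
abstractly admits a Lefschetz fibration is not needed, and the orbits in $L$ may be
degenerate.

\section{The foliation near the binding}\label{sec:collar}

\head{Coordinates.}
We begin with a normal form that applies to both open books.

\begin{lemma}\label{lem:normal}
Let $\alpha$ be a Giroux form for $(K,\theta)$ on $Y^{2n+1}$. Then $K$ has a
neighborhood $K\times\{|z|<\epsilon\}$, with $z=re^{i\theta}$, on which
$\alpha=h(\alpha_K+r^2d\theta)$. Here $h$ is smooth and positive, $h=1$ on $K$, and
$\partial_rh<0$ for $r>0$.
\end{lemma}

\begin{proof}
Start with any tubular neighborhood in which $\theta=\arg z$. For small $z$ the slices
$K_z=K\times\{z\}$ are contact. The $d\alpha$-orthogonal complement of
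$\ker\alpha\cap TK_z$ in $\ker\alpha$ is transverse to $K_z$, so it is a connection.
Retrivialize by parallel transport along the rays from $z=0$. Then
$\alpha(\partial_r)=0$, and $\mathcal L_{\partial_r}\alpha=\iota_{\partial_r}d\alpha$
vanishes on $\ker\alpha\cap TK_z$. Hence $\alpha|_{K_z}=h\alpha_K$ with $h>0$. The
smooth form $\alpha/h-\alpha_K$ vanishes on $TK_z$ and on $\partial_r$, so by
Hadamard's lemma it equals $ur^2d\theta$ with $u$ smooth.

Put $\mathrm{vol}=\alpha_K\wedge d\alpha_K^{n-1}$. The pages are oriented by
$-dr\wedge\mathrm{vol}$, and $Y$ by $r\,dr\wedge d\theta\wedge\mathrm{vol}$. Along $K$
the form $\alpha\wedge d\alpha^n$ is $2nu$ times the latter, so $u>0$ and we may replace
$z$ by $\sqrt u\,z$. Finally, on a page
$d\alpha^n=nh^{n-1}\partial_rh\,dr\wedge\mathrm{vol}$, so $\partial_rh<0$.
\end{proof}

Applied to $B\subset M$, the lemma gives $z=re^{i\theta}$ and $h$. Applied to
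$L\subset B$, it gives a coordinate $w=\rho e^{i\varphi}$, $\rho<\epsilon$, in which
$\alpha_B=k(dt+\rho^2d\varphi)$. Here $k\leq1$, $k=1$ on $L$, and
$t\in\mathbb R/T_i\mathbb Z$ on the component $L_i$ of $L$. We set $\rho=\infty$ on the
rest of $B$, and extend functions from $B$ to its neighborhood by projection. On each
page we then have
\begin{equation}\label{eq:alpha}
\alpha=h\alpha_B,\qquad\text{and}\qquad
\alpha=\sigma(dt+\rho^2d\varphi)\ \text{ with }\sigma=hk\ \text{ where }\rho<\epsilon.
\end{equation}

Where $r,\rho>0$, define a vector field $V$ tangent to the pages by requiring
$du\wedge d\varphi\wedge d\alpha=(Vu)\,d\alpha^2$ on them for all functions $u$. If
$f>0$ and $Vf>0$, then $fe^{i\varphi}$ is a submersion on each page and $d\alpha$ is
positive on its fibers. With $R_B$ the Reeb field of $\alpha_B$, \eqref{eq:alpha} gives
\begin{equation}\label{eq:V}
Vh=\tfrac12d\varphi(R_B)>0,\qquad V\rho=\frac1{4\sigma\rho}>0\quad(\rho<\epsilon).
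\end{equation}
Also $Vr<0$ near $B\setminus L$. Indeed, along $B\setminus L$ the form
$-dr\wedge d\varphi\wedge d\alpha$ restricts on each closed page to the positive volume
form $-dr\wedge d\varphi\wedge d\alpha_B$.

\head{The formula.}
We combine $h$, $\rho$ and $r$ into a single function. Choose, in this order:
\begin{itemize}
\item $0<\delta<\epsilon/8$ so small that $N=\{h>1-4\delta\}$ has compact closure in the
neighborhood of $B$. On $N$ put $\ell=h-(1-4\delta)\in(0,4\delta]$.
\item $0<c<\delta$ such that $k>1-\delta/2$ wherever $\rho\leq c$.
\item A smooth nondecreasing function $g=g(\rho)$ on $[0,\infty]$, zero only at $0$ and
constant on $[8\delta,\infty]$, so small that
\begin{equation}\label{eq:g}
0<r\leq2g\quad\Longrightarrow\quad Vr<0\ \text{ and }\ h>1-\delta/2 .
\end{equation}
\end{itemize}
Such a $g$ exists: by compactness a positive constant works on each set
$\{\rho\geq a\}$, $a>0$, and we take a rapidly convergent sum of smoothed step
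functions. Fix also a smooth concave function $m:[0,\infty]\to[0,1]$ with $m(x)=x$ for
$x\leq\frac12$ and $m(x)=1$ for $x\geq2$. On $N\setminus B$ define
\begin{equation}\label{eq:f}
f=\frac{\ell\;m(\rho/\ell)}{m(r/g)},\qquad\Phi=fe^{i\varphi}.
\end{equation}
Near $\{\rho=0\}$ this reads $\Phi=w$, so $\Phi$ is smooth. Setting $f=0$ outside $N$
and $f=\infty$ on $B\setminus L$ gives a continuous function
$f:M\setminus L\to[0,\infty]$. We write $[\zeta_1,\zeta_2]\in S^3$ for the unit vector
in the direction of $(\zeta_1,\zeta_2)$.

\begin{lemma}\label{lem:collar}
On each page, $\Phi$ is a submersion with $d\alpha$-symplectic fibers. The map
$\Pi_0=[\Phi,e^{i\theta}]$ extends smoothly over $B\setminus L$ by $(e^{i\varphi},0)$.
It makes $\{f>0\}$ a fiber bundle over $\{\zeta_1\neq0\}\subset S^3$ with fiber
$\operatorname{int}F$. The closures of these fibers are smooth surfaces with boundary
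$L$.
\end{lemma}

\begin{proof}
For $\rho>0$, put $x=\rho/\ell$ and $y=r/g$. Then
\[
\frac{df}f=\frac{(m(x)-xm'(x))\,dh+m'(x)\,d\rho}{\ell\,m(x)}
+\frac{m'(y)}{g\,m(y)}\,\bigl(yg'\,d\rho-dr\bigr).
\]
By concavity, $m-xm'$ and $m'$ are nonnegative, and they do not both vanish. The terms
in $d\rho$ vanish for $\rho\geq8\delta$, and the term in $dr$ vanishes for $r\geq2g$.
So $Vf>0$ by \eqref{eq:V} and \eqref{eq:g}. Near $\{\rho=0\}$ the fibers are
$\{w=\mathrm{const}\}$, on which $d\alpha=d\sigma\wedge dt\neq0$. This proves the first
claim.

Identify $\{\zeta_1\neq0\}$ with $S^1\times\C$ so that
$\Pi_0=(e^{i\varphi},e^{i\theta}/f)$. Near $B\setminus L$ we have $m(r/g)=r/g$, so the
second component is $z/(g\,\ell\,m(\rho/\ell))$. Hence $\Pi_0$ extends as claimed, and
is a submersion along $B\setminus L$ too.

Suppose that $0<\rho<\min(f/2,\delta)$. Then $m(r/g)\leq\rho/f<\frac12$, so $r<g/2$, and
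$\ell>3\delta>2\rho$ by \eqref{eq:g}. Therefore $f=\rho g/r$. So near $L$ the fiber
over $(e^{i\varphi},\eta)$ is
\[
\{w=\rho e^{i\varphi},\ z=\eta\,\rho\,g(\rho)\},\qquad t\in L,\quad\rho>0\text{ small},
\]
uniformly for bounded $\eta$. These annuli are smooth up to $\rho=0$ and form a trivial
family, and $\Pi_0$ is proper on the sets $\{\rho\geq a\}$. By Ehresmann's theorem
$\Pi_0$ is a fiber bundle. Its fibers over $\eta=0$ are the open pages of $B$.
\end{proof}

\head{The ends of the leaves.}
Let $\Delta=\{|\zeta|<c\}\subset\C$, and put
\[
A=\{f\leq c,\ \sigma\geq1-\delta\},\qquad\Sigma=A\cap\{\sigma=1-\delta\}.
\]

\begin{lemma}\label{lem:ends}
We have $\Phi=w$ near $\Sigma$, and
$(\theta,\Phi,\sigma,t):A\to S^1\times\overline\Delta\times[1-\delta,1)\times L$ is a
diffeomorphism.
\end{lemma}

\begin{proof}
On $A$ we have $h\geq1-\delta$, so $\ell\geq3\delta>2c$ and
$m(\rho/\ell)\leq f/\ell<\frac12$. Hence $f=\rho/m(r/g)$, and $\rho\leq c$. At any point
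with $\rho\leq c$ and $\sigma=1-\delta$ we have
\[
1-\delta\leq h<\frac{1-\delta}{1-\delta/2}<1-\delta/2 .
\]
Thus $r>2g$ by \eqref{eq:g}, and $\Phi=w$ nearby. As $\partial_r\sigma<0$, there is
exactly one such point for each $(\theta,w,t)$ with $|w|\leq c$. So our map is
bijective over $\sigma=1-\delta$.

It is a local diffeomorphism, because on each page
$d\Phi\wedge d\bar\Phi\wedge d\sigma\wedge dt=d\Phi\wedge d\bar\Phi\wedge d\alpha\neq0$.
It is proper, because the limit points of $A$ outside $A$ lie in $L$, where $\sigma=1$.
Hence it is a covering of degree one.
\end{proof}

\head{The cut.}
Write $A_i,\Sigma_i$ for the parts of $A,\Sigma$ near $L_i$, and let
$W=\{f<c\}\setminus(A\setminus\Sigma)$. The closure of $W$ misses $B$, since
$\{\sigma>1-\delta\}$ is a neighborhood of $L$. Form $X$ from $W$ by collapsing each
$t$-circle in $\Sigma$ to a point. Near the image $D_i\cong S^1\times\Delta$ of
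$\Sigma_i\cap W$, give $X$ the coordinates $(\theta,v,w)$, where
\[
v=\sqrt{1-\delta-\sigma}\;e^{-2\pi it/T_i}.
\]
Then $X$ is the interior of a compact manifold with boundary $\{f=c\}$, and it fibers
over $S^1$ with $4$-dimensional fibers $X_\theta$. Let $\Omega_v,\Omega_w$ be the
standard area forms. By \eqref{eq:alpha}, $d\alpha$ descends to a symplectic form
$\omega$ on each $X_\theta$, given near $D_i$ by
\begin{equation}\label{eq:omega}
\omega=\tfrac{T_i}\pi\,\Omega_v+d\bigl((1-\delta-|v|^2)\rho^2d\varphi\bigr)
=p\,\Omega_v+q\,\Omega_w+O(|v|),
\end{equation}
with constants $p,q>0$. Each $D_i$ meets $X_\theta$ in a properly embedded symplectic
disk, which we also call $D_i$. Put $D=\bigcup D_i$ and note that \emph{$\omega$ is
exact on $X_\theta\setminus D$}.

The set $U=\{f\geq c/2\}\subset X$ has relatively compact complement. By
Lemmas~\ref{lem:collar} and \ref{lem:ends}, the fibers of $(\theta,\Phi)$ in $U$ are
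copies of $F$ with the boundary circles collapsed. They are therefore symplectic
\emph{spheres}, each meeting each $D_i$ once, orthogonally for $\omega$. Their homology
class $S$ satisfies
\[
S\cdot S=0,\qquad c_1(S)=2,\qquad S\cdot D_i=1 .
\]
Finally, $X_\theta$ is connected. Indeed, its intersection with $U\cup D$ is connected,
and any other component would be closed and exact, contradicting Stokes' theorem.

\section{Filling the pages with spheres}\label{sec:spheres}

\head{Holomorphic spheres.}
Let $J$ be a smooth family of $\omega$-tame almost complex structures on the
$X_\theta$. We call $J$ \emph{admissible} if the disks $D_i$ and the spheres foliating
$U$ are holomorphic. Admissible families exist: near $U\cup D$, take a compatible $J$
preserving $\ker d\Phi$ and its $\omega$-orthogonal complement, and extend it.

We use four standard facts in dimension $4$; see \cite[Ch.~2]{W18} and \cite{MS}, and
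also \cite{HLS} for (H3).
\begin{itemize}
\item[(H1)] \emph{Intersections.} Distinct simple connected holomorphic curves meet in
isolated points. Each contributes at least $1$ to the intersection number, and exactly
$1$ only if it is transverse. A simple sphere satisfies
$c_1(C)=2+C\cdot C-2\operatorname{sing}(C)$, where the integer
$\operatorname{sing}(C)\geq0$ vanishes exactly when $C$ is embedded.
\item[(H2)] \emph{Compactness.} A sequence of holomorphic spheres in $X_{\theta_\nu}$,
with bounded area and in a fixed compact set, has a subsequence converging, as sets and
in homology, to a connected cycle $\sum a_jC_j$ of simple spheres in some $X_\theta$,
with $a_j\geq1$. If the limit is one sphere of multiplicity one, the convergence is
smooth after reparametrization.
\item[(H3)] \emph{Automatic transversality.} Let $J_\theta$ be any smooth family of
almost complex structures, and $C$ an embedded $J_{\theta_0}$-sphere. If $C\cdot C=-1$,
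there is exactly one $J_\theta$-sphere close to $C$ for each $\theta$ near $\theta_0$,
and it depends smoothly on $\theta$. If $C\cdot C=0$, the $J_\theta$-spheres close to
$C$ are the fibers of a smooth fibration of a neighborhood of $C$ over a disk,
depending smoothly on $\theta$.
\item[(H4)] \emph{Genericity.} After a generic perturbation of a one-parameter family
$J$ inside a relatively compact open set $O$, every simple sphere meeting $O$ has
$c_1\geq1$. (The parametrized moduli space is a manifold of dimension $2c_1-1$.)
\end{itemize}

\head{Controlling curves.}
Fix an admissible $J$. An \emph{$S$-curve} is a connected cycle
$\sum_{j=1}^sa_jC_j$ of distinct simple holomorphic spheres in some $X_\theta$, with
$a_j\geq1$, that is homologous to $S$. It is \emph{singular} if $s>1$.

\begin{lemma}\label{lem:tree}
Every $S$-curve is a tree of embedded spheres of multiplicity one, crossing in
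transverse double points. A component meeting $e$ others has square $-e$ and
$c_1=2-e$. The curve meets each $D_i$ once, transversely and at a smooth point. Any two
$S$-curves are equal or disjoint.
\end{lemma}

\begin{proof}
Each $C_j$ has positive area, so by exactness it meets $D$. It is not contained in $D$.
Since $S\cdot D_i=1$, (H1) shows that all $a_j=1$ and gives the claim about $D_i$.
Intersecting with a sphere in $U$ gives $C_j\cdot S\geq0$. These numbers add up to
$S\cdot S=0$, so they all vanish. Summing the adjunction formulas gives
\[
\sum_j\operatorname{sing}(C_j)+\sum_{j<j'}C_j\cdot C_{j'}=s-1 .
\]
By connectedness the second sum is at least $s-1$. So the components are embedded and
form a tree with transverse crossings. The formulas for the square and for $c_1$ now
follow from $C_j\cdot S=0$ and adjunction.

Write two $S$-curves in $X_\theta$ as $G+G_1$ and $G+G_2$, where $G$ is the sum of their
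common components. Then $G_1$ and $G_2$ are homologous, and
\[
0=G_1\cdot S=G_1\cdot G+G_1\cdot G_2 .
\]
Both terms are nonnegative, so both vanish. By connectedness, $G$ or $G_1$ is empty. If
$G$ is empty, the curves are disjoint. If $G_1$ is empty, then $G_2$ has zero area, and
the curves are equal.
\end{proof}

In particular, an $S$-curve either is one of the spheres in $U$ or lies in the
relatively compact set $X\setminus U$. The area of $S$ is continuous in $\theta$, so
(H2) applies to $S$-curves and their components.

Call an admissible $J$ \emph{good} if every singular $S$-curve has exactly two
components. Good families exist, by (H4) with $O=X\setminus(U\cup D)$: each component
of a singular $S$-curve meets $O$, so $2-e\geq1$, and a tree in which all vertices have
valence one has two vertices. For good $J$ we write singular $S$-curves as $E\cup E'$,
where $E'$ is the component meeting $D_1$. Both components have square $-1$.

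\head{The moduli space.}
Let $Z\subset X$ be the union of the singular $S$-curves.

\begin{lemma}\label{lem:fill}
Let $J$ be good. The singular $S$-curves form a smooth family, parametrized by a
(possibly empty) finite covering of $S^1$. Every point of $X$ lies on a unique
$S$-curve. Let $\Phi_J:X\to\Delta$ send a point to the $w$-coordinate at which its
$S$-curve meets $D_1$. Then $\Phi_J=\Phi$ on $U$, and $(\theta,\Phi_J)$ makes
$X\setminus Z$ a smooth $S^2$-bundle over an open subset of $S^1\times\Delta$.
\end{lemma}

\begin{proof}
By (H3), each pair $E\cup E'$ continues uniquely and smoothly to nearby $\theta$. By
(H2), any sequence of such pairs has a subsequence converging to an $S$-curve with at
least two components, counted with multiplicity. The limit is therefore again a pair,
and the convergence is smooth. So the pairs form a compact $1$-manifold that covers
$S^1$.

It follows that $Z$ is a compact set of codimension $2$, and $X\setminus Z$ is
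connected. The union of the nonsingular $S$-curves is nonempty, open by (H3), and
closed in $X\setminus Z$ by (H2). So it is all of $X\setminus Z$. The remaining claims
follow from (H3), since distinct $S$-curves are disjoint and each meets $D_1$ once,
transversely.
\end{proof}

\head{The nodal curves.}
Smoothness of $\Phi_J$ along $Z$ is a delicate matter for general $J$; see the
discussion in \cite[\S2]{Bu}. We avoid the issue by choosing $J$ so that the spheres
$E$ can be blown down, as in \cite[\S2]{LW}.

\begin{lemma}\label{lem:standard}
There is a good $J$ for which each sphere $E$ has a neighborhood biholomorphic to a
neighborhood of the exceptional curve in the blow-up of $\C^2$ at $0$, with $E'$
corresponding to the proper transform of $\{y=0\}$. Here $(x,y)$ are the coordinates of
$\C^2$. Locally in $\theta$, the identification can be chosen smoothly.
\end{lemma}

\begin{proof}
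Start with a good $J_0$. All choices below are made smoothly over the compact family of
spheres $E$. Choose a $J_0$-invariant complement $\nu$ to $TE$ that is tangent to $E'$
and to the $D_i$ where these cross $E$. The crossing points are distinct, by
Lemma~\ref{lem:tree}. Choose a tubular neighborhood map from $\nu$ to $X_\theta$, with
derivative the identity along $E$, in which $E'$ and these $D_i$ are pieces of fibers
of $\nu$.

A Hermitian connection makes $\nu\to E$ a holomorphic line bundle of degree $-1$. The
holomorphic sections of $\nu^*$ form a $2$-dimensional space, which varies smoothly
with $\theta$. A basis $x,y$ of it, with $y$ vanishing at the node, identifies $\nu$
with the blow-up of $\C^2$ in the required way.

The complex structure $I$ of the total space of $\nu$ agrees with $J_0$ along $E$. Take
a cutoff function $\chi$, equal to $1$ near the spheres $E$ and supported very close to
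them, and put
\[
Q=(1-\chi)J_0+\chi I,\qquad J=Q(-Q^2)^{-1/2}.
\]
The root is given by a power series, as $-Q^2$ is close to the identity. So $J$ is an
almost complex structure, $C^0$-close to $J_0$ and hence tame, and it preserves every
subspace preserved by both $J_0$ and $I$. Thus $J$ is admissible, and the old pairs
$E\cup E'$ are still $S$-curves. Let $Z_0$ be their union.

By Lemma~\ref{lem:tree}, any other singular $S$-curve for $J$ would give a sphere of
negative square in $X_\theta\setminus Z_0$. But by Lemma~\ref{lem:fill} for $J_0$, this
set is an $S^2$-bundle over a disk with finitely many punctures. Its second homology is
generated by $S$, which has square zero. So there is no other singular $S$-curve, and
$J$ is good.
\end{proof}

\begin{lemma}\label{lem:lefschetz}
For this $J$, the map $(\theta,\Phi_J)$ is smooth. It is a submersion except at the
nodes $E\cap E'$, where it has the normal form of Theorem~\ref{thm:main}(2).
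\end{lemma}

\begin{proof}
We work near a singular curve, over a short interval of $\theta$. Blow down $E$, and
call the blow-down map $\beta$. Then $\beta(E')$ is an embedded holomorphic sphere of
square $0$, equal to $\{y=0\}$ near the origin of $\C^2$. By (H3) it is one fiber of a
smooth fibration by holomorphic spheres. The disk $D_1$ misses $E$ and is transverse to
$E'$, so we can use it as the base. Call the resulting submersion $\Psi$.

Any other fiber $G$ of $\Psi$ lifts to a holomorphic sphere in $X_\theta$ disjoint from
$E\cup E'$. Thus $G\cdot S=0$, and by (H1) $G$ is a component of the $S$-curve through
any of its points. Having square $0$, it is that whole curve. Hence
$\Phi_J=\Psi\circ\beta$, which is smooth.

Off $E$, $\beta$ is a local diffeomorphism. At a point of $E$, the image of $d\beta$ is
the corresponding line in $\C^2$. This line is transverse to $\ker d\Psi=\{y=0\}$ unless
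the point is the node. So the node is the only critical point.

Label the fibers of $\Psi$ by the value $\zeta$ of $y$ at which they cross $\{x=0\}$.
This is an oriented coordinate on the base, since $D_1$ and $\{x=0\}$ are both positive
transversals. Near the origin the fibers are holomorphic graphs
\[
y=\zeta+x\,a(\zeta,x),\qquad a(0,x)=0,
\]
and $a$ is smooth by Cauchy's formula. In the blow-up chart $y=x\eta$, centered at the
node, this equation becomes
\[
\zeta=x\eta',\qquad\text{where }\eta'=\eta-a(\zeta,x).
\]
The function $\zeta$ vanishes to second order at the node, hence so does $a(\zeta,x)$.
Therefore $(x,\eta')$ are oriented coordinates there. Everything depends smoothly on
$\theta$.
\end{proof}

\head{Straightening along the cut.}
By Lemma~\ref{lem:tree}, $\Phi_J$ restricts on each disk $D_i$ to an
orientation-preserving diffeomorphism $\psi_i:\Delta\to\Delta$. It depends smoothly on
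$\theta$ and is the identity for $|w|\geq c/2$; we extend it by the identity to $\C$. To
undo the cut we must arrange that $\Phi_J=\psi_i(w)$ on a whole neighborhood of $D_i$.

For small $|v|$, the fiber through $(0,w_0)$ is a graph $w=w_0+b(\theta,w_0,v)$, where
$b=0$ if $v=0$ or $|w_0|\geq c/2$. Let $\Lambda$ be the real derivative of $b$ in $v$ at
$v=0$. The fiber is symplectic and crosses $D_i$ positively, so \eqref{eq:omega} gives
$p+q\det\Lambda>0$. By compactness this holds uniformly in $(\theta,w_0)$.

For small $\kappa>0$, choose a cutoff $\chi(v)\in[0,1]$ with $\chi=0$ near $0$, $\chi=1$
for $|v|\geq\kappa$, and $|v|\,|d\chi|\leq\kappa$. A slowly varying function of
$\log|v|$ will do. Replace the graphs by
\[
w=w_0+\chi(v)\,b(\theta,w_0,v).
\]
Since $\partial_{w_0}b=O(|v|)$, the new graphs are the images of the old ones under a
diffeomorphism of $X$ that preserves $\theta$ and is the identity on $U$ and away from
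$D$. For $|v|\leq\kappa$, the derivative of $\chi b$ in $v$ is $\chi\Lambda+O(\kappa)$.
So $\omega$ restricts to the new graphs as
\[
\bigl(p+q\chi^2\det\Lambda+O(\kappa)\bigr)\,\Omega_v .
\]
This is positive for small $\kappa$, because
$p+q\chi^2\det\Lambda\geq\min(p,\,p+q\det\Lambda)$. Transporting $\Phi_J$ by these
diffeomorphisms gives a map $\Phi_1:X\to\Delta$ with symplectic fibers and the same
singularities. It equals $\Phi$ on $U$ and $\psi_i(w)$ near $D_i$.

\head{Assembling the foliation.}
Define $\widetilde\Phi:M\setminus B\to\C$ by
\[
\widetilde\Phi=\Phi_1\ \text{ on }W,\qquad
\widetilde\Phi=\psi_i\circ\Phi\ \text{ on }A_i,\qquad
\widetilde\Phi=\Phi\ \text{ on }\{f\geq c/2\}.
\]
These definitions agree on overlaps. The result is smooth across $\Sigma_i$, where it
equals $\psi_i(w)$ on both sides. Put $\Pi=[\widetilde\Phi,e^{i\theta}]$. Then
$\Pi=\Pi_0$ on $\{f\geq c/2\}$. So by Lemma~\ref{lem:collar}, $\Pi$ extends smoothly over
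$B\setminus L$, satisfies (1), and has all the required properties where
$|\widetilde\Phi|>c/2$.

For $|\zeta|<c$, the fiber $\{\widetilde\Phi=\zeta\}$ in $P_\theta$ is obtained from a
fiber of $\Phi_1$ by replacing its point on each $D_i$ with the annulus
\[
\{\theta\}\times\{\psi_i^{-1}(\zeta)\}\times[1-\delta,1)\times L_i\subset A_i
\]
of Lemma~\ref{lem:ends}. The fiber of $\Phi_1$ is a symplectic sphere, or two such
spheres crossing at one node. So our fiber is connected and symplectic, has at most one
node, and is a copy of $\operatorname{int}F$ if it has none. The map is locally trivial
over regular values, by Lemmas~\ref{lem:ends} and \ref{lem:fill}, and its singularities
are given by Lemmas~\ref{lem:fill} and \ref{lem:lefschetz}. This proves (2).

Each added annulus is an end of a fiber of $\Phi$. It is smooth up to its boundary
$L_i$, either by Lemma~\ref{lem:collar} or because it lies in $\{w=0\}$. This proves
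(3), and with it Theorem~\ref{thm:main}.\qed

\head{Discussion.}
In the SCR3BP the surface $F$ is an annulus, so $D$ has two components. Every component
of an $S$-curve meets $D$, so every admissible $J$ is good, and (H4) is not needed.

The argument replaces the proof of the foliation theorem only. The later constructions
of \cite{Mo}, such as the holomorphic shadow, are phrased in terms of Cauchy--Riemann
operators on punctured curves in $\mathbb R\times M$, and we make no claim about them.

\begin{thebibliography}{HWZ}

\bibitem[Acu]{Acu} B.~Acu, \emph{The Weinstein conjecture for iterated planar contact
structures}, arXiv:1710.07724.

\bibitem[Bu]{Bu} M.~R.~Buck, \emph{Lagrangian spheres and cyclic quotient
T-singularities}, arXiv:2509.18976.

\bibitem[DGZ]{DGZ} M.~D\"orner, H.~Geiges, K.~Zehmisch, \emph{Open books and the
Weinstein conjecture}, Q. J. Math. 65 (2014); arXiv:1210.7947.

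\bibitem[El]{El} Y.~Eliashberg, \emph{A few remarks about symplectic filling}, Geom.
Topol. 8 (2004), 277--293.

\bibitem[Et]{Et} J.~B.~Etnyre, \emph{Planar open book decompositions and contact
structures}, Int. Math. Res. Not. 2004, 4255--4267.

\bibitem[Go]{Go} R.~E.~Gompf, \emph{A new construction of symplectic manifolds}, Ann.
of Math. 142 (1995), 527--595.

\bibitem[Gr]{Gr} M.~Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds},
Invent. Math. 82 (1985), 307--347.

\bibitem[HLS]{HLS} H.~Hofer, V.~Lizan, J.-C.~Sikorav, \emph{On genericity for
holomorphic curves in four-dimensional almost-complex manifolds}, J. Geom. Anal. 7
(1997), 149--159.

\bibitem[HSW]{HSW} U.~Hryniewicz, P.~Salom\~ao, K.~Wysocki, \emph{Genus zero global
surfaces of section for Reeb flows and a result of Birkhoff}, J. Eur. Math. Soc. 25
(2023).

\bibitem[HWZ]{HWZ} H.~Hofer, K.~Wysocki, E.~Zehnder, \emph{The dynamics on
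three-dimensional strictly convex energy surfaces}, Ann. of Math. 148 (1998), 197--289.

\bibitem[Le]{Le} E.~Lerman, \emph{Symplectic cuts}, Math. Res. Lett. 2 (1995),
247--258.

\bibitem[LW]{LW} S.~Lisi, C.~Wendl, \emph{Spine removal surgery and the geography of
symplectic fillings}, Michigan Math. J. 70 (2021); arXiv:1902.01326.

\bibitem[McD]{McD} D.~McDuff, \emph{The structure of rational and ruled symplectic
$4$-manifolds}, J. Amer. Math. Soc. 3 (1990), 679--712.

\bibitem[Mo]{Mo} A.~Moreno, \emph{Pseudo-holomorphic dynamics in the restricted
three-body problem}, arXiv:2011.06568.

\bibitem[MS]{MS} D.~McDuff, D.~Salamon, \emph{$J$-holomorphic curves and symplectic
topology}, 2nd ed., AMS Colloquium Publications 52, 2012.

\bibitem[MvK]{MvK} A.~Moreno, O.~van Koert, \emph{Global hypersurfaces of section in the
spatial restricted three-body problem}, Nonlinearity 35 (2022); arXiv:2011.10386.

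\bibitem[W10]{W10} C.~Wendl, \emph{Strongly fillable contact manifolds and
$J$-holomorphic foliations}, Duke Math. J. 151 (2010), 337--384.

\bibitem[W18]{W18} C.~Wendl, \emph{Holomorphic curves in low dimensions}, Lecture Notes
in Mathematics 2216, Springer, 2018.

\end{thebibliography}

\end{document}
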